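\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{ntt}{Notation}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Cotype 2 without boundedly complete sequences]{A Banach space of cotype 2 with no boundedly complete basic sequence}
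\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B03, 46B07, 46B15, 46B22}
\keywords{Cotype, boundedly complete sequences, Radon-Nikod\'ym property, saturation under constraints}

\begin{abstract}
A Banach space of cotype 2 is constructed that contains no boundedly complete basic sequence. None of its infinite dimensional subspaces is isomorphic to a dual space or has the Radon-Nikod\'ym property. This answers negatively, for the smallest possible cotype, a question posed by P. G. Casazza in 1992. The space has a shrinking basis and its dual has type 2. The construction adapts the dual method of S. A. Argyros and P. Motakis, with constraints that are stable under random sums.
\end{abstract}

\maketitle

\section{Introduction}

The space $c_0$ contains no boundedly complete basic sequence, and for a long time it was the only known obstruction to finding one. By R. C. James \cite{J1}, an unconditional basis of a space not containing $c_0$ is boundedly complete. W. B. Johnson and H. P. Rosenthal \cite{JR} found boundedly complete basic sequences in all infinite dimensional subspaces of separable duals. N. Ghoussoub and B. Maurey found them in all infinite dimensional spaces with the point of continuity property \cite{GM1}, hence in those with the Radon-Nikod\'ym property, and later in those with the analytic Radon-Nikod\'ym property \cite{GM2}.

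Two kinds of examples show that $c_0$ is not the only obstruction. The first kind originates in the space of W. T. Gowers \cite{G1}, which contains neither $c_0$, nor $\ell_1$, nor an infinite dimensional reflexive subspace. In \cite{AAT} a space of this type is defined whose predual is hereditarily indecomposable (HI) and has no boundedly complete basic sequence. The second kind is produced by the dual method of S. A. Argyros and P. Motakis \cite{AM1}, which they also used in \cite{AM2} to obtain an $\mathcal{L}_\infty$-space with the same properties. The spaces of \cite{AM1} and \cite{AM2} contain the $\ell_\infty^n$'s uniformly, and we know of no published example of either kind that has finite cotype.

It is therefore natural to ask whether excluding $c_0$ locally is enough. This is a question of P. G. Casazza \cite[Question 5.3]{C}. Must an infinite dimensional Banach space of finite cotype contain an infinite dimensional separable dual space or, equivalently, a boundedly complete basic sequence? Casazza suggested that a refinement of Gowers' space might give a counterexample. The known results in this direction are not hereditary. James \cite{J2} constructed a non-reflexive space of type 2. G. Pisier and Q. Xu \cite{PX} obtained such spaces, as well as non-reflexive spaces of cotype 2 and non-trivial type, by real interpolation, and tree versions that fail the Radon-Nikod\'ym property can be found in \cite{P}.

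The purpose of this paper is to show that the answer is negative even for cotype 2.

\begin{thmint}\label{main}
There exists a real Banach space $\X$ with the following properties.
\begin{itemize}
\item[(i)] The space $\X$ has a monotone and shrinking Schauder basis.
\item[(ii)] The dual $\X^*$ has type 2. In particular, $\X$ has cotype 2.
\item[(iii)] The space $\X$ contains no boundedly complete basic sequence.
\item[(iv)] No infinite dimensional subspace of $\X$ has the point of continuity property. In particular, no such subspace has the Radon-Nikod\'ym property or is isomorphic to a dual space.
\item[(v)] Every infinite dimensional subspace of $\X$ contains an HI subspace.
\end{itemize}
\end{thmint}

Thus there is also an HI counterexample with separable dual and cotype 2. As a by-product, $\X$ has non-trivial type and no infinite dimensional reflexive subspace, which answers \cite[Questions 5.1 and 5.2]{C} as well.

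The main idea is taken from \cite{AM1}. A coding function of Maurey-Rosenthal type \cite{MR} is applied to \emph{vectors}, and the conditional structure is a \emph{constraint} on the functionals: a functional of small weight is admitted only if it acts weakly on coded sums. These sums then stay bounded, and one has to show that every subspace contains them. In \cite{AM1} the constraint is imposed through special averages, and it creates $c_0$ spreading models in every subspace. We need constraints that preserve type 2 in the dual. Since the norm is defined recursively, a fixed loss in the type 2 constant at each step is not affordable.

We define a sequence of seminorms $|\cdot|_j$, the $j$-th being computed from the later ones only. It then suffices that the $j$-th step multiplies the type 2 constant by $1+O(2^{-j})$. Two constraints are used. The first is a variation norm along coded sequences. It is a vector valued tree version of the norms of Pisier and Xu, and as in \cite{PX} its type is estimated by chaining. The new point is that the type 2 constant of the later norms enters only through a term that can be made small. The second constraint, called the crossing norm, replaces the very fast growing sequences of \cite{AM1}. Its loss is made small by the $K$-method of real interpolation (see \cite{BL}). The use of a sequence of norms, each of which dominates the rest on some vectors of every subspace, goes back to Th. Schlumprecht \cite{S}.

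Apart from standard facts on bases and on type and cotype, for which we refer to \cite{LT} and \cite{DJT}, the proof of (i), (ii) and (iii) is self-contained.

\section{The norm of the space $\X$}\label{section norm}

In this section we introduce the two constraints and then define the space. Throughout the paper
$$p=3,\qquad p'=3/2,\qquad q=12.$$

\subsection{Systems of norms and arrays}
For $f,x\in c_{00}(\N)$ we write $f(x)=\sum_nf(n)x(n)$. We denote by $P_{\le b}$, $P_{\ge c}$ and $P_{>j}$ the restrictions to the corresponding intervals of $\N$, and by $V_i$ the space of all elements of $c_{00}(\N)$ supported in $[i,\infty)$.

A norm $\|\cdot\|$ on $V_i$ is \emph{monotone} if every $P_{\le b}$ is a contraction. Then $\|P_{\ge c}\|\le2$ for all $c$. The dual of such a norm is given, for $x\in c_{00}(\N)$, by $|x|=\sup\{f(x):f\in V_i,\ \|f\|\le1\}$. It satisfies $|x|=|P_{\ge i}x|$ and it is a monotone norm on $V_i$. For every $b$ the two norms are in isometric duality on the vectors supported in $[i,b]$.

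A \emph{system} is a sequence $(\|\cdot\|_i)_{i\ge1}$, where $\|\cdot\|_i$ is a monotone norm on $V_i$. The dual of $\|\cdot\|_i$ is denoted by $|\cdot|_i$. Until Subsection \ref{subsection space} we work with an arbitrary system.

\begin{ntt}
An \emph{array} is a sequence $g=(g_i)_{i\ge1}$ with $g_i\in V_i$ and only finitely many non-zero entries.
\begin{itemize}
\item[(i)] For $j\ge0$, $\A_j$ is the space of arrays with $g_i=0$ for $i\le j$.
\item[(ii)] The operator $P_{\le b}$ acts on an array entry by entry. For an interval $E$, the array $Q_Eg$ has entries $g_i$ for $i\in E$ and zero elsewhere. We abbreviate $Q_{>c}=Q_{(c,\infty)}$.
\item[(iii)] An array $g$ \emph{lives on} $E$ if $Q_Eg=g$ and all its entries are supported in $E$.
\item[(iv)] We set $\Sigma g=\sum_ig_i$, $S_r(g)=(\sum_i\|g_i\|_i^r)^{1/r}$ and, for a second array $z$, $\langle g,z\rangle=\sum_ig_i(z_i)$.
\item[(v)] For $x\in c_{00}(\N)$ we set $\pi x=(P_{\ge i}x)_{i\ge1}$, so that $\langle g,\pi x\rangle=(\Sigma g)(x)$.
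\end{itemize}
\end{ntt}

\subsection{The coding function and its paths}
Fix a one-to-one function $\sigma$, from the set of pairs $(t,x)$ with $t\in\N$ and $x\in V_t$ having rational coordinates into $\N$, such that
\begin{equation}\label{coding}
\sigma(t,x)>\max(\{t\}\cup\supp x).
\end{equation}

\begin{dfn}
A \emph{path} is a finite, possibly empty, sequence $I=((t_k,x_k))_{k=1}^m$ such that $x_k\in V_{t_k}$ and $|x_k|_{t_k}\le1$ for all $k$, and $t_{k+1}=\sigma(t_k,x_k)$ for $k<m$. The integers $t_1<\cdots<t_m$ are its \emph{nodes}. We denote by $z_I$ the array with entry $x_k$ at $t_k$ and zero elsewhere, and for an array $g$ we set
$$g(I)=\langle g,z_I\rangle=\sum_{k=1}^mg_{t_k}(x_k).$$
The path \emph{leads to} $u\in\N$ if it is empty or $\sigma(t_m,x_m)=u$.
\end{dfn}

The last vector of a path need not be rational. Words such as ``disjoint'', ``meets'' and ``avoids'' refer to the set of nodes. For an interval $E$, the part $I\cap E$ of $I$ with nodes in $E$ is again a path. Since $\sigma$ is one-to-one, of any two paths leading to $u$ one is a final part of the other.

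The next lemma is the well known greedy argument for subtrees of a tree.

\begin{lem}\label{hitting}
Let $\mathcal F$ be a family of non-empty paths whose first nodes form a bounded set. If at most $n$ members of $\mathcal F$ can be pairwise disjoint, then some set of at most $n$ of these first nodes meets every member of $\mathcal F$.
\end{lem}

\begin{proof}
Choose $I\in\mathcal F$ with largest first node $t$. If $I'\in\mathcal F$ shares a node $u$ with $I$, then the parts of $I$ and $I'$ before $u$ both lead to $u$, and $I'$ starts no later than $I$. Hence $t$ is a node of $I'$. Select $t$, discard all paths that contain it and repeat. The chosen paths are pairwise disjoint, so there are at most $n$ steps.
\end{proof}

\subsection{The variation norms}
Let $r\in\{p,q\}$. Let $v$ be a non-negative function on the paths such that $v(I)$ is at most the sum, over the nodes of $I$, of some fixed element of $c_{00}(\N)$. Define
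$$\al_n(v)=\sup\Big(\frac1n\sum_{l=1}^nv(I_l)^2\Big)^{1/2},\qquad J_r(v)=\Big(\sum_{n=1}^\infty\al_n(v)^r\Big)^{1/r},$$
where the supremum is taken over pairwise disjoint, possibly empty, paths $I_1,\ldots,I_n$. For $s>0$ let $D(v,s)$ be the largest number of pairwise disjoint paths with $v(I)>s$, and set
$$\Theta_r(v)=\Big(\int_0^\infty D(v,s)\,rs^{r-1}\,ds\Big)^{1/r}.$$
If $d_n=\sup(\{0\}\cup\{s:D(v,s)\ge n\})$, then $\Theta_r(v)^r=\sum_nd_n^r$ and $d_n^2\le\al_n(v)^2\le\frac1n\sum_{l\le n}d_l^2$. Hardy's inequality with exponent $r/2$ has constant $r/(r-2)\le3$, therefore
\begin{equation}\label{hardy}
\Theta_r(v)\le J_r(v)\le2\Theta_r(v)<\infty.
\end{equation}
For an array $g$ we use this notation with $v(I)=|g(I)|$. Each $\al_n$ is then a seminorm on the arrays, and by (i) below $J_r$ is a norm.

\begin{lem}\label{variation}
Let $g$ be an array and $r\in\{p,q\}$.
\begin{itemize}
\item[(i)] We have $S_r(g)\le J_r(g)$ and $\sup_I|g(I)|=\al_1(g)\le J_r(g)$.
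\item[(ii)] The operators $Q_E$ and $P_{\le b}$ are contractions for $J_r$.
\item[(iii)] If $(E_l)_l$ are disjoint intervals, then $\sum_lJ_p(Q_{E_l}g)^p\le2^pJ_p(g)^p$.
\item[(iv)] If $g$ has only one non-zero entry, or if for some $c$ we have $Q_{>c}g=0$ and all entries of $g$ are in $V_c$, then $J_p(g)\le2S_p(g)$.
\end{itemize}
\end{lem}

\begin{proof}
Paths with one node show that $D(g,s)\ge\#\{i:\|g_i\|_i>s\}$, which gives (i). The identity $(Q_Eg)(I)=g(I\cap E)$ shows that $Q_E$ is a contraction. It also gives $\sum_lD(Q_{E_l}g,s)\le D(g,s)$, and (iii) follows from \eqref{hardy}.

By \eqref{coding}, all vectors of $I\cap[1,b]$ except the last one are supported in $[1,b]$. Applying $P_{\le b}$ to the last one gives a path $I'$ with $(P_{\le b}g)(I)=g(I')$. This completes (ii).

In both cases of (iv), at most one term of the sum $g(I)$ is non-zero. Indeed, in the second case the $k$-th term vanishes if $t_k>c$, and by \eqref{coding} it also vanishes if $t_{k+1}\le c$. Hence $D(g,s)\le\#\{i:\|g_i\|_i>s\}$, and \eqref{hardy} applies.
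\end{proof}

\subsection{The crossing norm}
An \emph{arc} is a pair $\ga=(i,b)$ of natural numbers with $i\le b$. We write $c\in\ga$ if $i\le c\le b$. A pair $(\nu,\mu)$ of finitely supported non-negative functions on the arcs, with $\supp\nu\subset\supp\mu$, is \emph{admissible} for an array $g$ if
$$\sum_{\ga\ni c}\mu_\ga\le1\ \text{ for all }c,\qquad\|P_{\ge c}g_i\|_i^p\le\sum_{b\ge c}\nu_{(i,b)}\ \text{ for all }i\le c.$$
With the convention $0/0=0$, define
$$C(g)=\inf\Big\{\Big(\sum_\ga\frac{\nu_\ga^2}{\mu_\ga}\Big)^{1/(2p)}:(\nu,\mu)\text{ is admissible for }g\Big\}.$$
This formula is modelled on the Calder\'on product of two lattices.

\begin{lem}\label{crossing}
The function $C$ is a norm on the arrays, for which $Q_E$ and $P_{\le b}$ are contractions. Moreover the following hold.
\begin{itemize}
\item[(i)] For every $c$, $(\sum_{i\le c}\|P_{\ge c}g_i\|_i^p)^{1/p}\le C(g)$.
\item[(ii)] We have $S_q(g)\le S_{2p}(g)\le C(g)$.
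\item[(iii)] If $g^1,\ldots,g^L$ live on disjoint finite intervals and $S_p(g^l)\le1$ for all $l$, then $C(\sum_lg^l)\le2L^{1/(2p)}$. In particular, $C\le2S_p$.
\end{itemize}
\end{lem}

\begin{proof}
If $(\nu,\mu)$ is admissible for $g$, the Cauchy-Schwarz inequality gives
$$\Big(\sum_{\ga\ni c}\nu_\ga\Big)^2\le\sum_\ga\frac{\nu_\ga^2}{\mu_\ga}\qquad\text{and}\qquad\|g_i\|_i^{2p}\le\Big(\sum_b\nu_{(i,b)}\Big)^2\le\sum_b\frac{\nu_{(i,b)}^2}{\mu_{(i,b)}}.$$
These yield (i) and (ii). For (iii), let $g^l$ live on $E_l$. Put $\mu_{(i,\max E_l)}=\|g_i^l\|_i^p$ for $i\in E_l$, put $\mu=0$ on all other arcs and take $\nu=2^p\mu$. This pair is admissible for $\sum_lg^l$ and $\sum_\ga\nu_\ga^2/\mu_\ga\le4^pL$.

The function $C$ is absolutely homogeneous. A convex combination of admissible pairs is admissible for the corresponding combination of arrays, and $(\nu,\mu)\mapsto\nu^2/\mu$ is convex. Hence $\{g:C(g)<1\}$ is convex and $C$ is a norm. Finally, a pair that is admissible for $g$ is admissible for $Q_Eg$ and for $P_{\le b}g$.
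\end{proof}

We shall use a version of $C$ that is interpolated with $S_p$. For $s\ge1$ and $0<\de\le1$ set
\begin{align*}
F_s(g)&=\inf\big\{\big(S_p(g')^q+s^qC(g'')^q\big)^{1/q}:g=g'+g''\big\},\\
C_\de(g)&=\Big(\int_1^\infty F_s(g)^q\,\de s^{-1-\de}\,ds\Big)^{1/q}.
\end{align*}
These are norms for which $Q_E$ and $P_{\le b}$ are contractions. Since $C\le2S_p$ we have $C\le3F_s$. The integral is taken against a probability measure, so
\begin{equation}\label{C below}
C\le3C_\de.
\end{equation}
Let $\omega_\de(\rho)=(\int_1^\infty\min\{1,s\rho\}^q\de s^{-1-\de}ds)^{1/q}$, which tends to zero as $\rho\to0$. Since $F_s\le\min\{S_p,sC\}$,
\begin{equation}\label{C above}
S_p(g)\le A\ \text{ and }\ C(g)\le A\rho\quad\text{imply}\quad C_\de(g)\le A\,\omega_\de(\rho).
\end{equation}

\begin{rmk}\label{locality}
Let $g\in\A_j$ with $P_{\le b}g=g$. Then $S_p(g)$, $J_r(g)$, $C(g)$ and $C_\de(g)$ depend only on the restrictions of the norms $\|\cdot\|_i$, $j<i\le b$, to the vectors supported in $[i,b]$. For $J_r$ this follows from the proof of Lemma \ref{variation}(ii). For $C_\de$, apply $Q_{>j}P_{\le b}$ to any decomposition of $g$.
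\end{rmk}

\subsection{The space $\X$}\label{subsection space}
Set $\de_j=2^{-j}$ and $\e_1=1/64$. Given $\e_j$, put $\la_j=12/(\e_j\de_j)$ and choose $L_j\in\N$ so large that
\begin{equation}\label{choice of L}
\la_j\Big(\omega_{\de_j}\big(2L_j^{-1/6}\big)+5L_j^{-1/12}\Big)+2L_j^{-1/3}\le\e_j^2.
\end{equation}
Then put $\La_j=L_j/\de_j$ and $\e_{j+1}=\e_j/(6\La_j)$. These numbers do not depend on the system, and
\begin{equation}\label{parameters}
\sum_{i\ge1}\e_i\le\frac1{32},\qquad3\La_j\sum_{i>j}\e_i\le\e_j,\qquad L_j\sum_{i>j}\e_i\le1.
\end{equation}
For $g\in\A_j$ define
$$W_j(g)=\Big(\la_j^q\big(C_{\de_j}(g)^q+\de_j^qJ_q(g)^q\big)+L_j^{-q}\big(S_p(g)^q+\de_j^qJ_p(g)^q\big)\Big)^{1/q}.$$
To a system $\mathbf N$ we associate the system $\Psi(\mathbf N)$ whose $j$-th norm is
\begin{equation}\label{implicit}
f\mapsto\inf\big\{\big(|f(j)|^q+W_j(g)^q\big)^{1/q}:g\in\A_j,\ \Sigma g=P_{>j}f\big\},\qquad f\in V_j,
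\end{equation}
where $W_j$ is computed from $\mathbf N$. Since $P_{\le b}$ is a contraction for $W_j$ and commutes with $\Sigma$, formula \eqref{implicit} is monotone. For the same reason, when $f$ is supported in $[j,b]$ the infimum may be restricted to the finite dimensional space of arrays with $P_{\le b}g=g$. Hence \eqref{implicit} is a norm.

Let $\mathbf N^0$ be the system of Euclidean norms and let $\mathbf N^{n+1}=\Psi(\mathbf N^n)$. By Remark \ref{locality} and downward induction on $j$, the $j$-th norm of $\mathbf N^n$, restricted to the vectors supported in $[j,b]$, is the same for all $n>b-j$. Thus $(\mathbf N^n)_n$ converges pointwise to a system $\mathbf N^\infty$, and Remark \ref{locality} gives $\Psi(\mathbf N^\infty)=\mathbf N^\infty$.

\begin{dfn}
Using the system $\mathbf N^\infty$, define for an array $z$ and for $x\in c_{00}(\N)$
$$\|z\|=\sup\{\langle g,z\rangle:J_p(g)\le1\},\qquad\|x\|=\|\pi x\|.$$
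The space $\X$ is the completion of $c_{00}(\N)$ under this norm.
\end{dfn}

\begin{rmk}\label{dual norm}
As above, $f\mapsto\inf\{J_p(g):\Sigma g=f\}$ is a monotone norm on $c_{00}(\N)$. Its dual is the norm of $\X$. Therefore the unit vectors form a monotone Schauder basis of $\X$, and this infimum is the norm of $f$ in $\X^*$.
\end{rmk}

\section{Estimates on random sums}\label{section random}

We now show that the recursion keeps the type 2 constants bounded. Let $(\xi_k)_k$ be independent symmetric random signs. Given finitely many vectors $g^k$ and a seminorm $N$, we write
$$G=\sum_k\xi_kg^k,\qquad[N]=\Big(\sum_kN(g^k)^2\Big)^{1/2}.$$
Let $T(N)$ be the least constant such that $\|N(G)\|_{L_q}\le T(N)[N]$ for all such families. This constant does not increase when passing to a quotient, and it is at most $4$ for a Euclidean norm. If $2\le r\le q$ and $N=(\int N_\theta^r\,d\theta)^{1/r}$, Minkowski's inequality gives
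\begin{equation}\label{minkowski}
\|N(G)\|_{L_q}\le\Big(\int\|N_\theta(G)\|_{L_q}^r\,d\theta\Big)^{1/r},\qquad\Big(\int[N_\theta]^r\,d\theta\Big)^{1/r}\le[N].
\end{equation}
The letter $K$ denotes absolute constants that may change from line to line. We use freely the Khintchine-Kahane inequality, by which any two moments of $N(G)$ are comparable with constants depending only on their orders.

In the next three statements the system is arbitrary, $j\ge0$, the arrays $g^k$ are in $\A_j$, and $T$ is a number with $T(\|\cdot\|_i)\le T$ for all $i>j$. By \eqref{minkowski},
\begin{equation}\label{exact}
\|S_p(G)\|_{L_q}\le T[S_p].
\end{equation}
It is essential that $T$ does not multiply the first term in the following estimate.

\begin{prp}\label{type variation}
For $r\in\{p,q\}$ we have $\|J_r(G)\|_{L_q}\le K([J_r]+T[S_r])$.
\end{prp}

\begin{proof}
Set $A=[J_r]+T[S_r]$ and
$$v(I)=\Big(\sum_kg^k(I)^2\Big)^{1/2},\qquad w_t=T\Big(\sum_k\|g_t^k\|_t^2\Big)^{1/2}.$$
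We have $\al_n(v)\le[\al_n]$, so \eqref{hardy} and \eqref{minkowski} give $\Theta_r(v)\le[J_r]$. Similarly $(\sum_tw_t^r)^{1/r}\le T[S_r]$.

For $n\in\Z$, Lemma \ref{hitting} provides a set $H_n$ that meets every path with $v(I)>2^{-n}$, contains every $t$ with $w_t>2^{-n}$, and satisfies
$$\#H_n\le D(v,2^{-n})+\#\{t:w_t>2^{-n}\}.$$
The sets $M_n=\bigcup_{m\le n}H_m$ are increasing, they are not random, and
\begin{equation}\label{size}
\sum_{n\in\Z}2^{-nr}\#M_n\le2\sum_{n\in\Z}2^{-nr}\#H_n\le KA^r.
\end{equation}
For $u\in\N$ let $\Phi_m(u)$ be the value of $G$ on the longest path that leads to $u$ and avoids $M_m$. For $u\in M_{m+1}$ put
$$\zeta_m(u)=\begin{cases}|\Phi_m(u)|+\|G_u\|_u&\text{if }u\notin M_m,\\ |\Phi_m(u)|&\text{if }u\in M_m.\end{cases}$$
On a path avoiding $M_m$ we have $v\le2^{-m}$, and for $u\notin M_m$ we have $w_u\le2^{-m}$. Therefore
\begin{equation}\label{moment}
\|\zeta_m(u)\|_{L_{24}}\le K2^{-m}.
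\end{equation}

We claim that every path $I$ that avoids $M_n$ satisfies
\begin{equation}\label{chain}
|G(I)|\le3\sum_{m\ge n}\ \max_{u\in I\cap M_{m+1}}\zeta_m(u),
\end{equation}
where an empty maximum is zero. Let $u\le u'$ be nodes of $I$. Paths leading to the same point are nested, so the following two identities hold.
\begin{itemize}
\item[(a)] If $I\cap[u,u')$ avoids $M_m$, then $G(I\cap[u,u'))=\Phi_m(u')-\Phi_m(u)$.
\item[(b)] If $u\in M_m$, $u<u'$ and $I\cap(u,u')$ avoids $M_m$, then $G(I\cap(u,u'))=\Phi_m(u')$.
\end{itemize}
Every $t$ with $G_t\ne0$ belongs to $M_m$ for large $m$. We may thus assume that there is a largest $m_0\ge n$ such that $I$ avoids $M_{m_0}$. For $m>m_0$ let $u_m$ and $u_m'$ be the first and the last node of $I$ in $M_m$, and let $I^m=I\cap[u_m,u_m']$. Then $G(I^m)=G(I)$ for large $m$. By (a),
$$|G(I^{m_0+1})|\le\zeta_{m_0}(u_{m_0+1})+\zeta_{m_0}(u'_{m_0+1}).$$
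For $m>m_0$, the path $I^{m+1}$ consists of $I\cap[u_{m+1},u_m)$, of $I^m$ and of $I\cap(u'_m,u'_{m+1}]$. If the last part is non-empty then $u'_{m+1}\notin M_m$. By (a) and (b),
$$|G(I^{m+1})-G(I^m)|\le\zeta_m(u_{m+1})+\zeta_m(u_m)+\zeta_m(u'_{m+1}).$$
Summing over $m$ gives \eqref{chain}.

For $m\ge n$ let $B_{n,m}$ be the random set of all $u\in M_{m+1}$ with $\zeta_m(u)>2^{-n}2^{-(m-n)/4}$. Since $3\sum_{d\ge0}2^{-d/4}<32$, by \eqref{chain} every path with $|G(I)|>32\cdot2^{-n}$ meets $M_n$ or one of the sets $B_{n,m}$. By \eqref{moment} and Markov's inequality,
$$\E\,D(G,32\cdot2^{-n})\le\#M_n+K\sum_{m\ge n}2^{-18(m-n)}\#M_{m+1}.$$
Multiply by $2^{-nr}$ and sum over $n\in\Z$. Since $r<18$, \eqref{size} yields
$$\E\,\Theta_r(G)^r\le K\sum_{n\in\Z}2^{-nr}\,\E\,D(G,32\cdot2^{-n})\le KA^r.$$
The result follows from \eqref{hardy} and Kahane's inequality.
\end{proof}

\begin{prp}\label{type crossing}
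We have $\|C(G)\|_{L_q}\le KT[C]$.
\end{prp}

\begin{proof}
By homogeneity it suffices to prove that $\|C(G)\|_{L_q}\le KT$ when $g^k=a_kh^k$, $\sum_ka_k^2=1$ and $C(h^k)<1$. Choose admissible pairs $(\nu^k,\mu^k)$ witnessing $C(h^k)<1$, and set $\nu=\sum_ka_k^2\nu^k$ and $\mu=\sum_ka_k^2\mu^k$. Then $\sum_{\ga\ni c}\mu_\ga\le1$ for all $c$, and by convexity $\sum_\ga\nu_\ga^2/\mu_\ga\le1$. For $i\le c$ let $U_i(c)=\sum_{b\ge c}\nu_{(i,b)}$. Since $p\ge2$,
\begin{equation}\label{tails}
\big\|\,\|P_{\ge c}G_i\|_i\big\|_{L_q}\le T\Big(\sum_ka_k^2\|P_{\ge c}h_i^k\|_i^p\Big)^{1/p}\le TU_i(c)^{1/p}.
\end{equation}
For an arc $\ga=(i,b)$ with $\nu_\ga>0$, let $m=m(\ga)$ be the least integer $m\ge i$ with $U_i(m)\le2U_i(b)$, and define
$$\rho_\ga=\|P_{\ge m}G_i\|_i^p\big/U_i(m).$$
On the other arcs set $\rho_\ga=0$. By \eqref{tails} and $2p\le q$ we have $\E\rho_\ga^2\le T^{2p}$.

We claim that $(2^{p+2}\rho\nu,\mu)$ is admissible for $G$. Fix $i\le c$. If $U_i(c)=0$ then $P_{\ge c}G_i=0$. Otherwise, consider the interval $B=\{b\ge c:U_i(b)\ge U_i(c)/2\}$, for which $\sum_{b\in B}\nu_{(i,b)}\ge U_i(c)/2$. Let $\ga=(i,b)$ with $b\in B$ and $\nu_\ga>0$. Then $m(\ga)\le c$, so $\|P_{\ge c}G_i\|_i\le2\|P_{\ge m(\ga)}G_i\|_i$. Also $U_i(m(\ga))\le2U_i(b)\le2U_i(c)$. Consequently
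$$\sum_{b\ge c}\rho_{(i,b)}\nu_{(i,b)}\ge\frac{2^{-p}\|P_{\ge c}G_i\|_i^p}{2U_i(c)}\cdot\frac{U_i(c)}2=2^{-p-2}\|P_{\ge c}G_i\|_i^p,$$
which proves the claim. It follows that $\E\,C(G)^{2p}\le2^{2p+4}T^{2p}$, and Kahane's inequality concludes the proof.
\end{proof}

Fix an absolute constant $K_0\ge4$ for which Propositions \ref{type variation} and \ref{type crossing} both hold.

\begin{lem}\label{small loss}
For $0<\de\le1$ we have $\|C_\de(G)\|_{L_q}\le(1+K_0\de)T[C_\de]$.
\end{lem}

\begin{proof}
Choose decompositions of the $g^k$'s that almost attain $F_{K_0s}(g^k)$. Applying $Q_{>j}$, we may assume that they lie in $\A_j$. By \eqref{exact}, Proposition \ref{type crossing} and \eqref{minkowski}, we obtain $\|F_s(G)\|_{L_q}\le T[F_{K_0s}]$. A change of variable gives, for every array $g$,
$$\int_1^\infty F_{K_0s}(g)^q\,\de s^{-1-\de}\,ds=K_0^\de\int_{K_0}^\infty F_s(g)^q\,\de s^{-1-\de}\,ds\le K_0^\de\,C_\de(g)^q.$$
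Use \eqref{minkowski} once more, and note that $K_0^{\de/q}\le K_0^\de\le1+K_0\de$.
\end{proof}

\begin{prp}\label{type two}
The closed linear span of the coordinate functionals in $\X^*$ has type 2.
\end{prp}

\begin{proof}
Let $T_j=K_0\prod_{i\ge j}(1+4K_0\de_i)$. This is a finite and decreasing sequence. We show by induction on $n$ that for every $j$ the $j$-th norm $N$ of $\mathbf N^n$ satisfies $T(N)\le T_j$. For $n=0$ this is clear. Assume it for $n$, fix $j$, and write $T=T_{j+1}$ and $\de=\de_j$.

Lemma \ref{crossing}(ii) and \eqref{C below} give $S_q\le3C_\de$. Since $T\ge K_0$, Lemma \ref{small loss}, Proposition \ref{type variation} and \eqref{exact}, applied to $\mathbf N^n$ and to arrays in $\A_j$, yield
\begin{align*}
\|C_\de(G)\|_{L_q}&\le(1+K_0\de)T[C_\de],&\|\de J_q(G)\|_{L_q}&\le T[\de J_q]+3K_0\de T[C_\de],\\
\|S_p(G)\|_{L_q}&\le T[S_p],&\|\de J_p(G)\|_{L_q}&\le T[\de J_p]+K_0\de T[S_p].
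\end{align*}
Multiply the first row by $\la_j$ and the second by $L_j^{-1}$, and take the $\ell_q$-norm of the four terms. The triangle inequality and \eqref{minkowski} give
$$T(W_j)\le(1+K_0\de)T+3K_0\de T=T_j.$$
The norm \eqref{implicit} is a quotient of the $\ell_q$-sum of $\R$ and $(\A_j,W_j)$, so the induction is complete.

Passing to the limit, every norm $N$ of $\mathbf N^\infty$ satisfies $T(N)\le T_1$. Proposition \ref{type variation} with $j=0$, together with $S_p\le J_p$, gives $T(J_p)\le K_0(1+T_1)$. By Remark \ref{dual norm}, the norm of $\X^*$ on $c_{00}(\N)$ is a quotient of $J_p$.
\end{proof}

\section{Evaluation of the seminorms $|\cdot|_j$}\label{section estimates}

From now on the system is $\mathbf N^\infty$. We first obtain upper estimates, which come directly from the constraints. We then show that there are enough functionals satisfying the constraints.

Since $\mathbf N^\infty$ is a fixed point of $\Psi$, for $x\in V_{j+1}$ we have
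\begin{equation}\label{formula}
|x|_j=\sup\{\langle g,\pi x\rangle:g\in\A_j,\ W_j(g)\le1\}.
\end{equation}
By \eqref{C below} and the choice of the parameters,
\begin{equation}\label{constraints}
W_j(g)\le1\quad\text{implies}\quad C(g)\le\e_j/4,\quad J_q(g)\le\e_j,\quad J_p(g)\le\La_j.
\end{equation}

\begin{lem}\label{upper}
The following hold for arrays $z$, $z^l$, paths $I$ and $x\in c_{00}(\N)$.
\begin{itemize}
\item[(i)] We have $\frac12\max_i|z_i|_i\le\|z\|\le(\sum_i|z_i|_i^{p'})^{1/p'}$, as well as $\|Q_Ez\|\le\|z\|$ and $\|z_I\|\le1$.
\item[(ii)] If $(E_l)_l$ are disjoint intervals, then $\|\sum_lQ_{E_l}z^l\|\le2(\sum_l\|z^l\|^{p'})^{1/p'}$.
\item[(iii)] If $x\in V_c$, then $(\sum_{i\le c}|x|_i^{p'})^{1/p'}\le4\|x\|$.
\item[(iv)] If $j<c$ and $x\in V_c$, then $|x|_j\le\e_j\|x\|+\La_j\|Q_{>c}\pi x\|$.
\item[(v)] If $x\in V_{j+1}$, then $|x|_j\le\e_j+\La_j\|Q_{>j}\pi x-z_I\|$.
\end{itemize}
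\end{lem}

\begin{proof}
Assertions (i) and (ii) follow from Lemma \ref{variation} by duality.

For (iii), choose $g$ with $Q_{>c}g=0$ and $S_p(g)\le1$ such that $\sum_ig_i(x)$ equals the left hand side. Replacing each $g_i$ by $P_{\ge c}g_i$ does not change this sum. By Lemma \ref{variation}(iv), the new array satisfies $J_p\le4$.

Let now $g\in\A_j$ with $W_j(g)\le1$. In the situation of (iv), H\"older's inequality, Lemma \ref{crossing}(i), assertion (iii) and \eqref{constraints} give
$$\sum_{i\le c}g_i(x)=\sum_{i\le c}(P_{\ge c}g_i)(x)\le4C(g)\|x\|\le\e_j\|x\|.$$
The sum over $i>c$ equals $\langle g,Q_{>c}\pi x\rangle$, which is at most $\La_j\|Q_{>c}\pi x\|$. Thus (iv) follows from \eqref{formula}. For (v), write $\langle g,\pi x\rangle=g(I)+\langle g,Q_{>j}\pi x-z_I\rangle$ and use $|g(I)|\le J_q(g)\le\e_j$ and $J_p(g)\le\La_j$.
\end{proof}

The next result has the role of \cite[Lemma 6.1]{AM1}, where alternating signs are used for the same purpose. Ramsey arguments of this kind are familiar from James tree spaces (see \cite{AI}, \cite{G1}).

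\begin{prp}\label{ramsey}
Let $(E_l)_l$ be successive finite intervals, and let $g^l$ be an array that lives on $E_l$ with $J_p(g^l)\le1$. For all $j$ and $l_0$ there exist $l_0<l_1<\cdots<l_{L_j}$ with $\min E_{l_1}>j$ such that
$$W_j\Big(\sum_{m=1}^{L_j}(-1)^mg^{l_m}\Big)\le\e_j^2L_j^{1/3}.$$
\end{prp}

\begin{proof}
Write $L=L_j$. By \eqref{hardy} we have $D(g^l,1/L)\le L^3$. Apply Lemma \ref{hitting} to the paths with nodes in $E_l$. We obtain points $u_{l,1},\ldots,u_{l,L^3}$ of $E_l$, not necessarily distinct, such that every path with $|g^l(I)|>1/L$ contains one of them. Let $I_{l,d}$ be the longest path that leads to $u_{l,d}$.

The numbers $g^l(I_{l',d})$ lie in $[-1,1]$. By Ramsey's theorem for pairs, there are $\kappa_1,\ldots,\kappa_{L^3}\in[-1,1]$ and an infinite set of indices on which
$$|g^l(I_{l',d})-\kappa_d|\le1/L\qquad\text{for all }l<l'\text{ and all }d.$$
Choose $l_1<\cdots<l_L$ in this set with $l_1>l_0$ and $\min E_{l_1}>j$, and let $g=\sum_m(-1)^mg^{l_m}$.

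We claim that $|g(I)|\le5$ for every path $I$. We may assume that there is a largest $n$ with $|g^{l_n}(I)|>1/L$. The terms with $m\ge n$ contribute at most $2$. The path $I$ contains some $u_{l_n,d}$, and its part before this node is a final part of $I_{l_n,d}$. Let $t$ be the first node of $I$ and let $m<n$.
\begin{itemize}
\item[(a)] If $\max E_{l_m}<t$, then $g^{l_m}(I)=0$.
\item[(b)] If $t\le\min E_{l_m}$, then $g^{l_m}(I)=g^{l_m}(I_{l_n,d})$, which is within $1/L$ of $\kappa_d$.
\end{itemize}
The indices in (b) are consecutive and the signs alternate, so they contribute at most $2$. At most one $m<n$ is covered by neither case, and it contributes at most $1$. The claim follows.

The triangle inequality gives $J_p(g)\le L$. Since $\al_n(g)\le\al_1(g)\le5$ for all $n$, we obtain $J_q(g)^q\le5^{q-p}L^p$, hence $J_q(g)\le5L^{1/4}$. Moreover $S_p(g)\le L^{1/3}$, and $C(g)\le2L^{1/6}$ by Lemma \ref{crossing}(iii). By \eqref{C above} and \eqref{choice of L},
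$$W_j(g)\le\la_j\Big(L^{1/3}\omega_{\de_j}\big(2L^{-1/6}\big)+5L^{1/4}\Big)+2\le\e_j^2L^{1/3}.\qedhere$$
\end{proof}

\section{The escape index and exact vectors}\label{section index}

To a block sequence we attach a number that measures how much of its norm is carried by the seminorms of large index. It will be used, much as the $\al$-index is used in \cite{AM1}, to build exact vectors in every block subspace.

\begin{dfn}
Let $(y_l)_l$ be a normalized block sequence in $\X$, and set $b_0=0$ and $b_l=\max\supp y_l$. The sequence is called \emph{stable} if the limits
$$a_i=\lim_l|y_l|_i\quad(i\ge1),\qquad\be_c=\lim_l\|Q_{>c}\pi y_l\|\quad(c\ge0)$$
exist and, for every $l$,
$$\sum_{i\le b_{l-1}}\big||y_l|_i-a_i\big|\le2^{-l},\qquad\|Q_{>b_{l-1}}\pi y_l\|\ge\be_{b_{l-1}}/2.$$
The sequence $(\be_c)_c$ is non-increasing, and its limit $\be$ is the \emph{escape index} of $(y_l)_l$. We also set $\tau_c=(\sum_{i>c}a_i^{p'})^{1/p'}$.
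\end{dfn}

A diagonal argument followed by a recursive choice shows that every normalized block sequence has a stable subsequence.

\begin{prp}\label{index}
Let $(y_l)_l$ be a stable sequence.
\begin{itemize}
\item[(i)] We have $\tau_0\le4$, and hence $\lim_c\tau_c=0$.
\item[(ii)] We have $\be>0$. If $a_i\le\e_i$ for all $i$, then $\be\ge1/2$.
\item[(iii)] Let $x=\sum_{l\in F}\pm y_l$ with $\#F=L$, and let $c\le b_{\min F-1}$. Then
$$\|Q_{>c}\pi x\|\le2L^{2/3}+L\tau_c+1.$$
\item[(iv)] For all $j$ and $l_0$ there is $x=\sum_{l\in F}\pm y_l$, with $\#F=L_j$, $\min F>l_0$ and $b_{\min F-1}\ge j$, such that
$$|x|_j\ge\frac\be4\,\e_j^{-2}L_j^{2/3}.$$
\end{itemize}
\end{prp}

\begin{proof}
Assertion (i) follows from Lemma \ref{upper}(iii).

For (ii), Lemma \ref{upper}(i) gives $1\le\sum_{i\le c}a_i+\be_c$ for every $c$. If $a_i\le\e_i$ for all $i$, then \eqref{parameters} yields $\be\ge1/2$. In general, Lemma \ref{upper}(iv) gives $a_i\le\e_i+\La_i\be_c$ for all $c>i$, and so $a_i\le\e_i+\La_i\be$. Thus $\be=0$ would imply $\be\ge1/2$.

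Let $E_l=(b_{l-1},b_l]$. The entries of $\pi y_l$ beyond $b_l$ vanish, so for $c\le b_{l-1}$
$$Q_{>c}\pi y_l=Q_{(c,b_{l-1}]}\pi y_l+Q_{E_l}\pi y_l.$$
By Lemma \ref{upper}(i), the first term has norm at most $\tau_c+2^{-l}$. Applying Lemma \ref{upper}(ii) to the second terms gives (iii).

For (iv), note that $\|Q_{E_l}\pi y_l\|\ge\be/2$. Choose $g^l$ with $J_p(g^l)\le1$ and $\langle g^l,Q_{E_l}\pi y_l\rangle\ge\be/4$. Replacing $g^l$ by $P_{\le b_l}Q_{E_l}g^l$, we may assume that it lives on $E_l$. Then $\langle g^l,\pi y_l\rangle\ge\be/4$, and $\langle g^l,\pi y_{l'}\rangle=0$ for $l'\ne l$. Take $l_1<\cdots<l_{L_j}$ from Proposition \ref{ramsey} and let $x=\sum_m(-1)^my_{l_m}$. By \eqref{formula},
$$|x|_j\ge\frac{L_j\be/4}{\e_j^2L_j^{1/3}}.\qedhere$$
\end{proof}

\begin{lem}\label{pure}
The linear span of every block sequence contains a stable sequence with $a_i\le\e_i$ for all $i$.
\end{lem}

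\begin{proof}
Normalize and pass to a stable subsequence $(y_l)_l$, with escape index $\be>0$. By Proposition \ref{index}(i) and (iv), we may choose successive vectors $x_n=\sum_{l\in F_n}\pm y_l$ with $\#F_n=L_n$ such that, for $c_n=b_{\min F_n-1}$,
$$c_n>n,\qquad L_n\tau_{c_n}\le1,\qquad\|x_n\|\ge\frac12|x_n|_n\ge\frac\be8\,\e_n^{-2}L_n^{2/3}.$$
Proposition \ref{index}(iii) gives $\|Q_{>c_n}\pi x_n\|\le4L_n^{2/3}$. By Lemma \ref{upper}(iv), for $i\le n$,
$$\frac{|x_n|_i}{\|x_n\|}\le\e_i+\frac{32\La_i}\be\,\e_n^2.$$
For fixed $i$ the last term tends to zero. Any stable subsequence of $(x_n/\|x_n\|)_n$ is therefore as required.
\end{proof}

\begin{dfn}
A vector $x\in V_{j+1}$ is \emph{$j$-exact} if $1/2\le|x|_j\le1$ and $\|Q_{>j}\pi x\|\le\e_j$.
\end{dfn}

\begin{prp}\label{exact vectors}
Let $(w_n)_n$ be a block sequence with rational coordinates. For every $j$, its linear span contains a $j$-exact vector with rational coordinates.
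\end{prp}

\begin{proof}
Let $(y_l)_l$ be given by Lemma \ref{pure}. Then $\be\ge1/2$, and $L_j\tau_j\le1$ by \eqref{parameters}. Take $x$ as in Proposition \ref{index}(iv) and apply part (iii) of that proposition with $c=j$. We obtain $x\in V_{j+1}$ and
$$\|Q_{>j}\pi x\|\le4L_j^{2/3}\le32\e_j^2|x|_j\le\frac{\e_j}2|x|_j.$$
Rescale so that $|x|_j=3/4$. The vector $x$ is a finite combination of those $w_n$'s that lie in $V_{j+1}$. A sufficiently close rational combination of the same vectors is $j$-exact.
\end{proof}

\section{Dependent sequences and the properties of the space $\X$}

It remains to show that coded sums of exact vectors are bounded and that the basis is shrinking. Theorem \ref{main} is deduced at the end of the section.

\begin{dfn}
A sequence $((t_k,x_k))_{k=1}^\infty$ is \emph{dependent} if, for every $k$, the vector $x_k$ is $t_k$-exact with rational coordinates and $t_{k+1}=\sigma(t_k,x_k)$.
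\end{dfn}

\begin{prp}\label{bounded sums}
If $((t_k,x_k))_k$ is dependent, then $\|x_k\|\ge1/4$ for all $k$ and $\|\sum_{k=1}^nx_k\|\le2$ for all $n$.
\end{prp}

\begin{proof}
The lower bound follows from Lemma \ref{upper}(i). Fix $n$. For $j\ge0$ let $I_j$ be the path formed by the pairs $(t_k,x_k)$ with $k\le n$ and $t_k>j$, and let $s_j$ be the sum of its vectors. Then $s_j\in V_{j+1}$. Comparing the entries at each $i>j$, we see that
\begin{equation}\label{splitting}
Q_{>j}\pi s_j-z_{I_j}=\sum_{k\le n,\ t_k>j}Q_{>t_k}\pi x_k+Q_{>j}\big((s_i)_{i\ge1}\big).
\end{equation}
Indeed, the three arrays $z_{I_j}$, $\sum_kQ_{>t_k}\pi x_k$ and $(s_i)_i$ collect at the entry $i$ the vectors $P_{\ge i}x_k$ with $t_k=i$, $j<t_k<i$ and $t_k>i$ respectively.

We show by downward induction that $|s_j|_j\le2\e_j$ for $j\ge1$. This is trivial for $j\ge t_n$, where $s_j=0$. Assume that it holds for all indices $i>j$. By \eqref{splitting}, exactness and Lemma \ref{upper}(i),
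\begin{equation}\label{error}
\|Q_{>j}\pi s_j-z_{I_j}\|\le3\sum_{i>j}\e_i.
\end{equation}
Lemma \ref{upper}(v) and \eqref{parameters} now give $|s_j|_j\le2\e_j$, and the induction is complete. Hence \eqref{error} also holds for $j=0$, and $\|s_0\|\le\|z_{I_0}\|+3/32\le2$.
\end{proof}

\begin{thm}\label{no bc}
The space $\X$ contains no boundedly complete basic sequence.
\end{thm}

\begin{proof}
Assume that it contains one. By the usual gliding hump and perturbation argument, some block sequence of it is equivalent to a block sequence $(w_n)_n$ of the basis of $\X$ with rational coordinates. Bounded completeness passes to block sequences, so $(w_n)_n$ and all its block sequences are boundedly complete.

Starting with $t_1=1$, use Proposition \ref{exact vectors} to choose recursively a dependent sequence $((t_k,x_k))_k$ with every $x_k$ in the linear span of $(w_n)_n$. By \eqref{coding}, $(x_k)_k$ is a block sequence of $(w_n)_n$. By Proposition \ref{bounded sums}, the series $\sum_kx_k$ has bounded partial sums and does not converge. This is a contradiction.
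\end{proof}

\begin{prp}\label{shrinking}
The basis of $\X$ is shrinking.
\end{prp}

\begin{proof}
Otherwise there are $x^*\in\X^*$ and a normalized block sequence $(y_l)_l$ with $\inf_lx^*(y_l)>0$. We may assume that $(y_l)_l$ is stable. Let $x_L=\frac1L\sum_{l=L+1}^{2L}y_l$. By Proposition \ref{index}(i) and (iii),
$$\lim_L\|Q_{>b_L}\pi x_L\|=0\qquad\text{and}\qquad\limsup_L\|Q_{>c}\pi x_L\|\le\tau_c\ \text{ for every }c.$$
Set $\eta=\limsup_L\|x_L\|$. Lemma \ref{upper}(iv) gives $\limsup_L|x_L|_j\le\e_j\eta$ for every $j$. Since $\|x_L\|\le\sum_{j\le c}|x_L|_j+\|Q_{>c}\pi x_L\|$, we obtain $\eta\le\eta/32+\tau_c$ for every $c$. Hence $\eta=0$, which contradicts the choice of $x^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) is Remark \ref{dual norm} together with Proposition \ref{shrinking}. The coordinate functionals therefore span $\X^*$, and by Proposition \ref{type two} this space has type 2. A space whose dual has type 2 has cotype 2 \cite[Chapter 11]{DJT}, so (ii) holds. Assertion (iii) is Theorem \ref{no bc}.

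By \cite{GM1}, every infinite dimensional Banach space with the point of continuity property contains a boundedly complete basic sequence. Separable duals have the Radon-Nikod\'ym property, which implies the point of continuity property. Thus (iv) follows from (iii).

By \cite{J1}, an unconditional basic sequence that is not boundedly complete spans a space containing $c_0$. Hence, by (ii) and (iii), $\X$ has no unconditional basic sequence. Gowers' dichotomy \cite{G2} states that every infinite dimensional Banach space contains an unconditional basic sequence or an HI subspace, and (v) follows.
\end{proof}

\begin{rmk}
A Banach space has non-trivial type if and only if its dual does \cite[Chapter 13]{DJT}. So $\X$ has non-trivial type, while by (iii) it has no infinite dimensional reflexive subspace. We have not determined the best type of $\X$, nor whether $\X$ itself is HI. By Kwapie\'n's theorem, no infinite dimensional subspace of $\X$ has type 2.
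\end{rmk}

\end{document}
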